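# Mass Dependence of Average Transverse Momenta of Heavy Hadrons: Sharp Bounds and Sum Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

The subject of this paper is the growth of the average transverse momentum with the mass $M$ of the produced particle. Above the beauty hadrons at $\sqrt s=7$ TeV this growth has been extrapolated as $\langle p_t\rangle\propto M^{0.1}$. We replace the extrapolation with four results, derived for string-type spectra and for leading-order QCD with arbitrary parton densities.

I. If the spectra have a common shape in transverse mass whose slope does not increase, $\langle p_t\rangle$ at one mass gives an optimal lower bound at all larger masses. The bound grows as $M^{1/2}$. At 748 GeV it is 47 GeV, against 8.3 GeV from the extrapolation.

II. In leading-order heavy quark production, the mass dependence of the cross section fixes $\langle p_t\rangle$ up to a factor between $3/4$ and $1.09$, at any energy and in any rapidity window.

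III. Slow growth of $\langle p_t\rangle$ forces an exponential fall of the cross section. At leading order the beauty and top cross sections then exclude the growth $M^{\gamma}$ between these quarks for every $\gamma\le1/2$.

IV. Leading-order gluon fusion is symmetric under $p_t\leftrightarrow M$. This turns the observation $\langle p_t\rangle\approx M$ into an exact sum rule.

## 1. Introduction

Our purpose is to find which mass dependences of $\langle p_t\rangle$ are possible for heavy particles in proton-proton collisions.

Piskounova [1] fitted LHC spectra at 7 TeV with the formula of the Quark-Gluon String Model (QGSM) and found that $\langle p_t\rangle$ rises with mass and is close to $M$ for beauty hadrons. That work proposes neutral states at 13.7, 37.2, 101, 275 and 748 GeV and assigns them $\langle p_t\rangle\propto M^{0.1}$, see also [2]. The exponent was chosen by analogy with the energy dependence.

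The average over a single exponential spectrum goes back to Hagedorn [3]. Gaździcki and Gorenstein [4] described the yields and spectra of neutral mesons from $\eta$ to $\Upsilon$ by one power of transverse mass with a common normalization. Schaffner-Bielich et al. [5] noted that a common non-exponential shape makes the inverse slope at threshold increase with mass. Such scaling is approximate and has been tested in [6].

In QCD the estimate $\langle p_t\rangle\sim M$ is standard [7]. Mellin moments of the total Born cross sections are known [8], and Caola et al. [9] studied the Born distributions of energetic top quarks with a power-law luminosity. For a given quark and given parton densities the spectra have been computed numerically to higher orders [10].

Each of these values of $\langle p_t\rangle$ requires a chosen spectrum or chosen parton densities. Statements I–IV below hold for whole classes of them, and to our knowledge they are new. The method of counting sign changes is classical [11].

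## 2. Transverse Momentum Distributions in QGSM and in QCD

We write $p=p_t$, $m=\sqrt{p^2+M^2}$ and $P(M)=\langle p_t\rangle$. All cross sections and averages at a given mass are assumed finite.

In the central region the QGSM spectrum [1,12] is $d\sigma/dp^2\propto\exp[-B_0(m-M)]$. With $T=1/B_0$, its average is

$$P_T(M)=\frac{M^2e^{M/T}K_2(M/T)}{M+T},\tag{1}$$

where $K_n$ are the modified Bessel functions. Our first generalization keeps a free normalization for each hadron $H$ and allows any common shape:

$$\frac{d\sigma^H}{dp^2}=C_H\,f(m).\tag{2}$$

The second generalization comes from QCD. Let a heavy quark and antiquark have rapidities $y_3,y_4$, and put

$$\eta=\tfrac12(y_3-y_4),\qquad c=\cosh\eta,\qquad u=p^2/m^2 .$$

Then $\hat s=4m^2c^2$ and $x_{1,2}=m(e^{\pm y_3}+e^{\pm y_4})/\sqrt s$. At leading order [7], with parton densities $F_i\ge0$,

$$\frac{d\sigma}{dy_3\,dy_4\,dp^2}=\frac{\pi\alpha_s^2}{\hat s^2}\sum_{ij}x_1F_i(x_1)\,x_2F_j(x_2)\,H_{ij},\tag{3}$$

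$$H_{gg}=\Big(\frac{2c^2}{3}-\frac38\Big)\Big(1-\frac{1-2u(1-u)}{2c^2}\Big),\qquad H_{q\bar q}=\frac49\Big(1-\frac{u}{2c^2}\Big).\tag{4}$$

The scales in $\alpha_s$ and $F_i$ may be any functions of $m,y_3,y_4$. We hold the parton densities and the running coupling fixed as $M$ varies. Introduce

$$h_0=1,\qquad h_g=1+2u(1-u),\qquad h_q=2-u.$$

The last brackets of the two expressions (4) equal $\tanh^2\eta+h_g/(2c^2)$ and $\tanh^2\eta+h_q/(2c^2)$. Every other factor in (3) is non-negative and depends on $p$ and $M$ only through $m$. Integration over any fixed rapidity window therefore gives

$$G(p,M)\equiv\frac{d\sigma}{dp^2}=\sum_{j=0,g,q}a_j(m)\,h_j(u),\qquad a_j\ge0 .\tag{5}$$

We write $\sigma(M)=\int G\,dp^2$. Gluon fusion has $a_q=0$. Transverse-mass scaling with a common normalization, as in [4], is the case $a_g=a_q=0$. The kinematic limit is contained in the $a_j$.

Equation (3) refers to the quark. If the hadron takes a fraction $\zeta$ of its momentum, distributed independently of $p$, the hadron average is $\langle\zeta\rangle P$.

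Two elementary rules will be used.

- **Sign rule.** If $g$ changes sign once, from plus to minus at $x_0$, and $w$ is non-increasing, then $\int gw\ge w(x_0)\int g$. Indeed, $g\,(w-w(x_0))\ge0$.
- **Ratio rule.** If the ratio of two probability densities is non-decreasing, the numerator gives at least as large a mean to every increasing function. This is the sign rule applied to their difference.

The ratio rule shows that $P_T(M)$ increases with $M$, and strictly so because the density ratio is strictly monotone. As a function of $T$ it increases continuously from 0 to $\infty$. Since $p^2/(2M)-(m-M)$ increases with $p$, comparison with the Gaussian $e^{-p^2/2MT}$ gives

$$P_T(M)\ge\sqrt{\pi MT/2}.\tag{6}$$

By (1), the two sides are asymptotically equal at large $M$.

## 3. Average Transverse Momenta vs. Mass of Heavy States

### 3.1. Extrapolation from one mass

**Statement I.** *Let the spectra have the form (2), with $f>0$ on $[M_0,\infty)$. Define $T$ by $P_T(M_0)=P(M_0)$, and let $M>M_0$.*

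*(a) If $\ln f$ is convex in $m$, then $P(M)\ge P_T(M)$.*

*(b) If $\ln f$ is concave in $\ln m$, then $P(M)\le P(M_0)M/M_0$.*

*Both bounds are attained by spectra that satisfy both conditions.*

Condition (a) says that the local slope $B_0$ does not increase with $m$. It holds for the QGSM exponential, for powers, for the form $(1+m/m_0)^{-n}$ and for all positive sums of these. Each of the three forms separately also satisfies (b). Like the QGSM formula itself, this statement neglects the kinematic limit.

*Proof of (a).* Take units with $T=1$ and write $\Pi=P_T$. Define

$$k_M(m)=\big(\sqrt{m^2-M^2}-\Pi(M)\big)\,me^{-m}\quad(m>M),$$

and $k_M=0$ for $m\le M$. Then $\int k_M\,dm=0$. The function $v=fe^m$ is convex, being the exponential of a convex function, and

$$\int k_Mv\,dm=\big(P(M)-\Pi(M)\big)\int_M^\infty mf\,dm .\tag{7}$$

This vanishes at $M_0$. We must show that it is non-negative at $M$.

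First consider $C(M)=\int mk_M\,dm$. It is positive, being a positive multiple of the covariance of $p$ and $m$. Put

$$Z_n=\int_M^\infty m^ne^{-m}dm,\qquad J_n=\int_M^\infty p\,m^ne^{-m}dm,$$

so that $\Pi=J_1/Z_1$ and $C=J_2-\Pi Z_2$. Differentiating in $M$ and substituting $m=M\cosh\xi$, we find

$$J_1'=-M^2K_1,\qquad J_2'=M^2K_1-M^3K_2,\qquad Z_n'=-M^ne^{-M}.$$

With (1) these give

$$Z_1\Pi'=-M^2K_1+\frac{M^3K_2}{1+M}=-(J_2'-\Pi Z_2').$$

Hence $C'=-(Z_1+Z_2)\Pi'$, and $C$ is strictly decreasing.

It follows that $\theta=C(M)/C(M_0)$ lies in $(0,1)$. The function $g=k_M-\theta k_{M_0}$ satisfies $\int g\,dm=\int mg\,dm=0$. The quotient $g/(me^{-m})$ behaves as follows:

- it is positive just above $M_0$ and decreases on $(M_0,M)$;
- it jumps downwards at $M$;
- it increases to $+\infty$ on $(M,\infty)$, where its derivative is $m/\sqrt{m^2-M^2}-\theta m/\sqrt{m^2-M_0^2}\ge1-\theta$.

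Since $\int g=0$, the function $g$ is negative on one interval $(m_1,m_2)$ and non-negative outside it. Let $\ell$ be the linear function equal to $v$ at $m_1$ and $m_2$. Convexity gives $(v-\ell)g\ge0$. Therefore

$$\int k_Mv\,dm=\int gv\,dm=\int g\,(v-\ell)\,dm\ge0 .$$

*Proof of (b).* The variable $x=m/M\ge1$ has density proportional to $xf(Mx)$. Concavity makes $f(Mx)/f(M_0x)$ non-increasing in $x$. Apply the ratio rule to $p/M=\sqrt{x^2-1}$.

An exponential gives equality in (a), and a pure power gives equality in (b). Either can be adjusted to any $P(M_0)>0$. ∎

Following [1], take $P(M_0)=M_0=5.04$ GeV. Equation (1) then gives $M_0/T=2.70$, or $T=1.87$ GeV. The table compares the bounds with the law $M^{0.1}$ normalized at the same point. All entries are in GeV.

| $M$ | 13.7 | 37.2 | 101 | 275 | 748 |
|---|---|---|---|---|---|
| Law $M^{0.1}$ | 5.6 | 6.2 | 6.8 | 7.5 | 8.3 |
| Lower bound (a) | 7.1 | 10.9 | 17.5 | 28.6 | 47.0 |
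| Upper bound (b) | 13.7 | 37.2 | 101 | 275 | 748 |

The extrapolation lies below the allowed interval at every proposed mass. It could be kept by giving each state its own slope. By (6), however, $1/B_0$ would then have to drop from 1.87 GeV at beauty to less than 0.06 GeV at 748 GeV.

### 3.2. The average momentum from the cross section

Define

$$S(M)=\frac1{\sigma(M)}\int_0^\infty\sigma\big(\sqrt{M^2+k^2}\big)\,dk .\tag{8}$$

This quantity contains only cross sections integrated over $p_t$.

**Statement II.** *For every spectrum (5) with $\sigma(M)>0$,*

$$\frac34\le\frac{P(M)}{S(M)}\le r=\frac{99-3\sqrt{69}}{68}=1.089\ldots\tag{9}$$

*Both constants are optimal in the class (5), and $P=S$ if $a_g=a_q=0$.*

*If all $m^5a_j(m)$ are non-increasing for $m\ge M$, then also $P\le M$ and $P\ge\frac78S$. For gluon fusion this condition gives $S\le P\le rS$.*

*Proof.* Change variables by $m=M/\sqrt{1-u}$ and put $w_j(u)=m^5a_j(m)/M^2$. Then $p\,a_j\,dm^2=w_j\sqrt u\,du$, and

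$$\sigma P=\sum_j\int_0^1w_j\sqrt u\,h_j\,du,\qquad \sigma M=\sum_j\int_0^1w_j\sqrt{1-u}\,h_j\,du .\tag{10}$$

In (8), integrate first over $k$ at fixed $m$. Writing $k=t\sqrt{m^2-M^2}$ with $0<t<1$ replaces $u$ by $u(1-t^2)$. Thus

$$\sigma S=\sum_j\int_0^1w_j\sqrt u\,\bar h_j\,du,\qquad \bar h_j(u)=\int_0^1h_j\big(u(1-t^2)\big)\,dt,\tag{11}$$

where

$$\bar h_0=1,\qquad \bar h_g=1+\tfrac43u-\tfrac{16}{15}u^2,\qquad \bar h_q=2-\tfrac23u .$$

So $P/S$ is a weighted mean of the ratios $h_j/\bar h_j$.

The ratio $h_q/\bar h_q$ decreases from 1 to $3/4$ on $[0,1]$. The gluon ratio is at least $15/19>3/4$, because

$$h_g-\tfrac{15}{19}\bar h_g=\tfrac2{19}(1-u)(2+11u)\ge0 .$$

For its upper bound, consider

$$r\bar h_g-h_g=(r-1)-\big(2-\tfrac43r\big)u+\big(2-\tfrac{16}{15}r\big)u^2 .$$

The leading coefficient is positive. The discriminant vanishes, since $68r^2-198r+135=0$. The polynomial is therefore non-negative, with a double zero at $u\approx0.327$. This proves (9). The two limits are approached by concentrating $a_q$ near $u=1$, or $a_g$ near the double zero.

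Now let the $w_j$ be non-increasing. The functions

$$h_g-\bar h_g=\tfrac2{15}u(5-7u),\qquad h_q-\tfrac78\bar h_q=\tfrac1{12}(3-5u)$$

change sign once, from plus to minus, and have zero integral against $\sqrt u\,du$. The sign rule gives the two improved lower bounds.

Finally, $(\sqrt{1-u}-\sqrt u)h_j$ has the same sign pattern. Its integral is 0 for $j=0,g$ and $2/15$ for $j=q$. By (10) and the sign rule, $P\le M$. ∎

### 3.3. Slow growth suppresses the cross section

The next result needs no assumption on the shapes of the $a_j$.

**Statement III.** *Let the spectra have the form (5). Suppose that $P(M)\le U(M)$ on $[M_1,M_2]$, where $U$ is positive and non-decreasing. Then*

$$\frac{\sigma(M_2)}{\sigma(M_1)}\le6d\,\exp\left[-\frac{\pi\kappa^2}{2}\int_{M_1}^{M_2}\frac{M\,dM}{U(M)^2}\right]\tag{12}$$

*with $\kappa=3/4$ and $d=2$. If $a_g=a_q=0$, one may take $\kappa=d=1$, and the coefficient $\pi/2$ is then optimal.*

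*Proof.* We may assume $\sigma(M_2)>0$. We use only two facts: $P\ge\kappa S$, and $\sigma(M)\ge\sigma(M_2)/d$ for $M\le M_2$. The second follows from $1\le h_j\le d$.

Put $t=M_2^2-M^2$ and define

$$\Sigma(t)=\sigma(M),\qquad b(t)=\frac{\pi\kappa^2}{4U(M)^2},\qquad A(t)=\int_0^tb\,dt',\qquad y=\sqrt{t\,b(t)} .$$

The function $b$ is non-decreasing. Dropping the masses above $M_2$ from (8), we get

$$\Sigma(t)\ge(L\Sigma)(t)\equiv\sqrt{\frac{b(t)}{\pi}}\int_0^t\frac{\Sigma(t')\,dt'}{\sqrt{t-t'}} .\tag{13}$$

We compare $\Sigma$ with $\varphi=e^A+1.1$. Since $A(t')\ge A(t)-b(t)(t-t')$ and $A(t)\le y^2$,

$$Le^A\ge e^A\operatorname{erf}y\ge e^A-e^{y^2}\operatorname{erfc}y\ge e^A-\frac1{y\sqrt\pi}.$$

Also $L1=2y/\sqrt\pi$. Where $y^2\ge\pi/2$, it follows that

$$L\varphi-\varphi\ge1.1(\sqrt2-1)-\sqrt2/\pi>0 .$$

Where $y^2<\pi/2$, we have $\varphi\le e^{\pi/2}+1.1<6$.

Let $\Delta$ be the positive part of $\Sigma(0)\varphi/(6d)-\Sigma$. It is bounded. It vanishes where $y^2<\pi/2$, because $\Sigma\ge\Sigma(0)/d$. Elsewhere (13) and $\varphi\le L\varphi$ give $\Delta\le L\Delta$. This inequality therefore holds on the whole interval. Iterating it, as in the singular Gronwall lemma, gives

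$$\Delta(t)\le\sup\Delta\cdot\frac{(t\max b)^{n/2}}{\Gamma(1+n/2)}\to0\qquad(n\to\infty).$$

Hence $\Sigma(t)\ge\Sigma(0)e^{A(t)}/(6d)$, which at $M=M_1$ is (12).

For optimality take a constant $U$ and $a_0=\exp(-\pi m^2/4U^2)$. Then $P=U$ at all masses, and $\sigma(M_2)/\sigma(M_1)$ equals the exponential in (12) with $\kappa=1$. ∎

These bounds tolerate corrections to (5). A non-negative factor depending only on $m$ and the rapidities is absorbed in the $a_j$. Suppose a further positive factor depends arbitrarily on $p$ and $M$, with ratio of maximum to minimum at most $\chi$. It changes $P/S=\sigma P/(\sigma S)$ by at most a factor $\chi$, and (12) holds with $\kappa=3/(4\chi)$ and $d=2\chi$.

**Beauty and top.** At 7 TeV, $\sigma_{b\bar b}\approx284\ \mu$b [13] and $\sigma_{t\bar t}\approx172$ pb [14]. Their ratio is $6\times10^{-7}$, so the magnitude of the exponent in (12) cannot exceed 16.8. Take $M_1=4.75$ GeV, $M_2=173.3$ GeV and

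$$U=6\ \text{GeV}\times(M/M_1)^\gamma,$$

which leaves a margin above $P\approx M$ at beauty. For $\gamma=1/2$ the exponent has magnitude 19.6. No spectrum (5) with these cross sections can therefore stay below $U$ for any $\gamma\le1/2$. For $\gamma=0.1$ the magnitude is 199, and (12) would require $\sigma_{t\bar t}/\sigma_{b\bar b}<10^{-85}$.

**Neutral states.** Suppose the states of [1] scale with a common normalization, as the neutral mesons of [4] approximately do. If they followed the law $M^{0.1}$, (12) would limit their yields relative to the 5.04 GeV state to less than $10^{-12}$ at 37.2 GeV and $10^{-82}$ at 101 GeV.

### 3.4. When the average momentum equals the mass

**Statement IV.** *(a) If $a_q=0$, then $G(p,M)=G(M,p)$ and*

$$\int_0^\infty M\sigma(M)P(M)\,dM=\int_0^\infty M^2\sigma(M)\,dM .\tag{14}$$

*(b) Consider one channel of (3), integrated over all rapidities, with scales that depend only on $\hat s$. For arbitrary parton densities and every $\lambda>-1/2$,*

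$$\int_0^\infty M^{2\lambda}\sigma P\,dM=R(\lambda)\int_0^\infty M^{2\lambda+1}\sigma\,dM .\tag{15}$$

*With $R_0=\sqrt\pi\,\Gamma(\lambda+\frac12)/[2\Gamma(\lambda+1)]$, the coefficients are*

$$R_{q\bar q}=R_0\,\frac{4\lambda+7}{4\lambda+8},\qquad R_{gg}=R_0\left[1+\frac{(\lambda-\frac12)(\lambda+1)(7\lambda+22)}{7\lambda^4+85\lambda^3+347\lambda^2+583\lambda+362}\right].\tag{16}$$

*In (14) and (15) the two sides converge or diverge together.*

*(c) In the setting of (b), let $\Phi(\hat s)=\alpha_s^2\int dY\,x_1F_i\,x_2F_j$ be the luminosity of the channel, where $Y=(y_3+y_4)/2$. If $\Phi\propto\hat s^{-\lambda}$, then*

$$\sigma\propto M^{-2-2\lambda},\qquad P=R(\lambda)M .\tag{17}$$

*Proof.* (a) The exchange $p\leftrightarrow M$ preserves $m$ and sends $u$ to $1-u$. It leaves $h_0$ and $h_g$ unchanged. The two sides of (14) are $2\iint p^2MG\,dp\,dM$ and $2\iint pM^2G\,dp\,dM$, so they are equal.

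(b) Here $G=2\pi\int d\eta\,\Phi(\hat s)H/\hat s^2$. For $n=0,1$ consider

$$\iint dM^2dp^2\,M^{2\lambda}(p/M)^n\,G .$$

Use $dM^2dp^2=m^2dm^2du$ and then $m^2=\hat s/4c^2$. The integrand is non-negative, so the order of integration is free. The result is an $n$-independent multiple of $\int d\hat s\,\hat s^{\lambda-1}\Phi$, times

$$N_n=\int_0^1du\,u^{n/2}(1-u)^{\lambda-n/2}\int_{-\infty}^\infty d\eta\,c^{-2\lambda-4}H .$$

Thus $R=N_1/N_0$. The integrals $I_\nu=\int c^{-2\nu}d\eta$ obey $I_{\nu+1}=2\nu I_\nu/(2\nu+1)$. From (4),

$$24H_{gg}=16c^2-17+\frac9{2c^2}+u(1-u)\Big(16-\frac9{c^2}\Big).$$

Up to factors independent of $u$, the $\eta$ integrals are therefore

$$gg:\quad 7\lambda^2+36\lambda+53+2(\lambda+1)(7\lambda+22)\,u(1-u),$$

$$q\bar q:\quad 2\lambda+5-(\lambda+2)\,u .$$

The total weights $\int u^{n/2}(1-u)^{\lambda-n/2}du$ for $n=1$ and $n=0$ have ratio $R_0$. The means with these weights are

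$$\langle u\rangle_n=\frac{1+n/2}{\lambda+2},\qquad \langle u(1-u)\rangle_n=\frac{(1+n/2)(\lambda+1-n/2)}{(\lambda+2)(\lambda+3)} .$$

Substitution gives (16).

(c) At fixed $M$ we have $dp^2=M^2du/(1-u)^2$. Hence $\int dp^2(p/M)^nG\propto M^{-2-2\lambda}N_n$, with a constant independent of $n$. ∎

If (15) converges on an interval of $\lambda$, uniqueness of the Mellin transform shows that $\sigma(M)$ determines $P(M)$ completely in each channel.

When finite, the sum rule (14) says that $P/M$ averages to exactly 1 with weight $M^3\sigma\,d\ln M$, whatever the gluon density. In agreement with this, $R_{gg}(1/2)=1$. In gluon fusion, a cross section falling as $M^{-3}$ goes with $\langle p_t\rangle=M$.

The following two comparisons are estimates, since they apply (17) with an effective exponent and neglect higher orders.

- With $\sigma_{c\bar c}\approx8.5$ mb [15] and quark masses 1.5 and 4.75 GeV, the cross section at 7 TeV falls from charm to beauty roughly as $M^{-2.9}$. This places $\langle p_t\rangle\approx M$ in the charm-beauty region, where [1] observed it.
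- At the top mass, the fit of [14] has logarithmic slope $-5.24$, so $\lambda=1.62$. Equation (16) gives $R_{gg}=0.67$ and $R_{q\bar q}=0.60$, or $\langle p_t\rangle\approx104$–$116$ GeV. Measured top momenta are of order 100 GeV [16]. The law $M^{0.1}$ gives 7 GeV at this mass.

## 4. Conclusions

For a common transverse-mass spectrum with non-increasing slope, the single QGSM exponential gives the slowest possible growth of $\langle p_t\rangle$, asymptotically $M^{1/2}$. The law $M^{0.1}$ is thus excluded for this entire family. The table in Section 3.1 gives the optimal intervals that replace it.

In leading-order QCD, $\langle p_t\rangle$ is tied to the mass dependence of the cross section by (9), (12) and (15), for arbitrary parton densities. The near equality of momentum and mass for beauty has an exact counterpart in the sum rule (14).

These results are exact within the forms (2) and (5). They do not supersede higher-order numerical predictions for a particular quark, and they do not cover other mechanisms, such as a colour singlet recoiling against initial-state radiation. They also do not decide whether the neutral states of [1] exist or are stable. If those states exist and share a spectrum of the type in Statement I(a) with beauty hadrons, a search should expect average momenta of at least about 7 GeV for the 13.7 GeV state and 47 GeV for the 748 GeV state.
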